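\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,enumitem,cite}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[itemize]{itemsep=0.5pt, topsep=2pt}

\newcommand{\GF}[1]{\mathrm{GF}\!\left(#1\right)}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Span}[1]{\langle #1 \rangle}
\newcommand{\From}[1]{\left[\mbox{from #1}\right]}

\title{Maximal Commutative Rings for Linear Network Coding:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Connelly and Zeger compared the commutative rings of a given size $m$ by the
networks that have scalar linear solutions over them. They described the maximal
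rings in terms of integer partitions, showed that each one is singled out by a
network, and proved that there is only one exactly when all exponents in the prime
factorization of $m$ lie in $\{1,2,3,4,6\}$. We give a short, self-contained proof
of these results. To each finite commutative ring $R$ we attach one network, which
has a scalar linear solution over a finite commutative ring $S$ if and only if there
is a homomorphism from $R$ to $S$. A dimension count then identifies the maximal
rings. The proof needs no simulation of polynomial systems by networks, no structure
theory of local rings, and no induction on partitions. It also shows that a partition
of $k$ is maximal if and only if $k$ is a non-negative integer combination of its
parts in only one way.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a scalar linear network code, each edge carries a linear combination of the
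symbols available at its parent node. The symbols are usually taken from a finite
field, but the definition makes sense over any finite ring. If the alphabet size is
prescribed, there may be many rings to choose from, and they need not solve the same
networks. Which of them are worth using? Does the field, when there is one, solve
every network that the others solve?

Connelly and Zeger \cite{CZ1} answered these questions for commutative rings. Call a
commutative ring maximal if no commutative ring of the same size solves a strictly
larger set of networks. Their main results are the following.
\begin{itemize}
\item[(1)] The maximal rings are the direct products of fields that correspond to
maximal integer partitions. They are also the rings for which some network has a
scalar linear solution over that ring and over no other commutative ring of its size.
\item[(2)] There is exactly one maximal ring of size $p_1^{k_1}\cdots p_t^{k_t}$ if
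and only if every $k_i$ is in $\{1,2,3,4,6\}$. In particular, these are the only
exponents $k$ for which $\GF{p^k}$ solves every network solved by a commutative ring
of size $p^k$.
\end{itemize}
The purpose of this paper is to prove (1) and (2) in full by a simpler argument.

\subsection{Network model}\label{ssec:model}

We use the model of \cite{CZ1}. From now on, a \textit{ring} is finite and commutative
with $1\ne0$, homomorphisms preserve $1$, and isomorphic rings are not distinguished
when rings are counted.

A \textit{network} is a finite acyclic directed multigraph in which certain nodes,
the \textit{sources}, hold messages, and certain nodes, the \textit{receivers}, demand
messages. In a \textit{scalar linear code over a ring $R$}, the messages range
independently over $R$. Each edge carries a fixed $R$-linear combination of the inputs
of its parent node, namely the messages held there and the symbols arriving there.
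For each of its demands, a receiver outputs a fixed $R$-linear combination of its own
inputs. The code is a \textit{solution} if every output equals the demanded message,
for all values of the messages. No other codes are considered, so we simply say that
the network is \textit{solvable over $R$} when such a solution exists.

\subsection{Related work}\label{ssec:related}

Network coding originates with Ahlswede, Cai, Li, and Yeung \cite{ACLY}. Koetter and
M\'edard \cite{KM} expressed linear solvability over a field by polynomial equations.
Dougherty, Freiling, and Zeger \cite{DFZ} proved conversely that every system of
integer polynomial equations can be simulated, over finite fields, by a network.

The proof in \cite{CZ1} obtains its networks from that simulation theorem, applied to
polynomials that have roots in prescribed fields. Since those networks are analyzed
over fields, general rings are handled by decomposing them into local rings and
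comparing residue fields. A separate induction shows that a maximal partition divides
no other partition. The network that singles out a maximal ring is then assembled as a
disjoint union, with one component for each competing ring. In the companion paper
\cite[Corollary 1.5]{CZ2}, Connelly and Zeger showed that any homomorphism from $R$ to
$S$ carries solutions over $R$ to solutions over $S$. (Statement numbers in
\cite{CZ1,CZ2} refer to the arXiv versions of August 2016.)

El Rouayheb, Sprintson, and Georghiades \cite{ESG} encoded the representability of a
matroid as an index coding problem. Blasiak, Kleinberg, and Lubetzky
\cite[Section 5]{BKL} used a variant in which the receivers are given by the closure
operator of the matroid. Our network is their construction with the matroid replaced
by the module $R^3$.

Recovering addition and multiplication from incidence goes back to von Staudt, and
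the use of the single operation $ac+b$ for this purpose to Hall \cite{Hall}. Versions
of the resulting fundamental theorem of projective geometry over rings were given by
Ojanguren and Sridharan \cite{OS}, Faure \cite{Faure}, and Kryftis
\cite[Section 2.8]{Kryftis}. Lemma~\ref{lem:staudt} below is an instance of this
classical argument, and we prove it in the form we need.

\subsection{Our contributions}\label{ssec:contributions}

Section~\ref{sec:comparing} shows (in Theorem~\ref{thm:hom}) that $S$ solves every
network that $R$ solves if and only if there is a homomorphism from $R$ to $S$, and
that one explicit network tests this for all $S$. This converse to
\cite[Corollary 1.5]{CZ2} takes the place of both the simulation theorem and the
disjoint union.

Section~\ref{sec:fields} defines tight products of fields by a condition on the sizes
of their factors. We show (in Lemmas~\ref{lem:exists} and~\ref{lem:rigid}) that every
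ring maps to a tight product of its own size, and that a tight product maps to no
other ring of its size. These two lemmas take the place of the local ring analysis and
the induction on partitions.

Section~\ref{sec:maximal} deduces (1) in Theorem~\ref{thm:maximal} and (2) in
Theorem~\ref{thm:unique}. Together they contain Theorems 5.5, 5.8, and 5.9 of
\cite{CZ1}. We also obtain (in Corollary~\ref{cor:partitions}) an arithmetic criterion
for a partition of any length to be maximal; such a criterion was given in \cite{CZ1}
for lengths at most two.

None of the cited results is used in the proofs. Beyond the definitions of ideals and
modules, we assume only the basic facts on finite fields: there is exactly one of each
prime power size, and $\GF{p^b}$ embeds in $\GF{q^a}$ if and only if $p=q$ and
$b\mid a$.

\section{Comparing rings by homomorphisms}\label{sec:comparing}

Following \cite{CZ1}, we say $R$ is \textit{dominated} by $S$, and write $R\preceq S$,
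if all networks solvable over $R$ are solvable over $S$. A ring $R$ is
\textit{maximal} if $R\preceq S$ and $|S|=|R|$ imply $S\preceq R$. We write $R\to S$
to mean that there exists a homomorphism from $R$ to $S$. Both $\preceq$ and $\to$ are
reflexive and transitive, and this section shows that they coincide.

\subsection{Transferring solutions}

The next lemma and its corollary are due to Connelly and Zeger
(\cite[Corollary 1.5]{CZ2} and \cite[Theorem 2.5]{CZ1}).

\begin{lemma}\label{lem:transfer}
If $R\to S$, then $R\preceq S$.
\end{lemma}
\begin{proof}
Each output of a code is a linear combination of the messages, whose coefficients are
integer polynomials in the constants of the code. The code is a solution exactly when,
in each output, the demanded message has coefficient $1$ and the others have
coefficient $0$. These equations are preserved when a homomorphism is applied to the
constants.
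\end{proof}

\begin{corollary}\label{cor:smallest}
A network solvable over a ring that is not a field is solvable over a smaller field.
Hence, if a network is solvable over some ring, then the smallest such ring is a field
and is unique.
\end{corollary}
\begin{proof}
A ring $R$ that is not a field has a non-zero maximal ideal $M$, and $R\to R/M$.
Uniqueness holds because finite fields of equal size are isomorphic.
\end{proof}

\subsection{The Span Network of a ring}

For a subset $X$ of a module, let $\Span{X}$ be the submodule it spans. Over any ring,
$e_1,e_2,e_3$ denote the vectors $(1,0,0),(0,1,0),(0,0,1)$.

\begin{definition}\label{def:network}
Let $R$ be a ring, $V=R^3$, and $n=|V|-3$. The \textit{Span Network} $\Net_R$ consists
of:
\begin{itemize}
\item for each $v\in V$, a source holding one message $x_v$;
\item two nodes $s$ and $s'$, with one edge from each source to $s$, and $n$ parallel
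\textit{bottleneck edges} from $s$ to $s'$;
\item for each $X\subseteq V$, a receiver that has $n$ edges from $s'$ and one edge from
the source of $x_v$ for each $v\in X$, and that demands $x_w$ for all $w\in\Span{X}$.
\end{itemize}
\end{definition}

The elements of $R^3$ serve only as labels, so codes for $\Net_R$ can be considered
over any ring. We begin with $R$ itself.

\begin{lemma}\label{lem:solvable}
The network $\Net_R$ is solvable over $R$.
\end{lemma}
\begin{proof}
For $v=(v_1,v_2,v_3)\in V$, let
$$\lambda_v=x_v-(v_1x_{e_1}+v_2x_{e_2}+v_3x_{e_3}).$$
Then $\lambda_{e_1}=\lambda_{e_2}=\lambda_{e_3}=0$. The sources send their messages,
the bottleneck edges carry the remaining $n$ symbols $\lambda_v$, and $s'$ forwards
these to every receiver. Since $x_v-\lambda_v$ is linear in $v$, the receiver for $X$
can decode a demand $x_w$, where $w=\sum_{v\in X}c_vv$, as
\[
x_w=\lambda_w+\sum_{v\in X}c_v(x_v-\lambda_v).\qedhere
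\]
\end{proof}

Let $R$ and $S$ be rings. Call a map $L:R^3\to S^3$ \textit{span-preserving} if
$L(e_i)=e_i$ for $i=1,2,3$, and
$$w\in\Span{X}\ \Longrightarrow\ L(w)\in\Span{L(X)}\qquad(X\subseteq R^3).$$
No linearity of $L$ is assumed. The following two lemmas turn a solution into such a
map, and the map into a homomorphism.

\begin{lemma}\label{lem:kernel}
If $\Net_R$ is solvable over $S$, then there is a span-preserving map $R^3\to S^3$.
\end{lemma}
\begin{proof}
Fix a solution, and let $K\subseteq S^V$ be the set of message assignments for which
all bottleneck edges carry $0$. As the kernel of a linear map $S^V\to S^n$, it
satisfies $|K|\ge|S|^{|V|-n}=|S|^3$. For assignments in $K$, all edges leaving $s'$
carry $0$. So whenever $w\in\Span{X}$, the receiver for $X$ provides constants
$c_v\in S$ with
\begin{equation}\label{eq:decode}
x_w=\sum_{v\in X}c_vx_v\qquad\text{for all }x\in K.
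\end{equation}
Taking $X=\{e_1,e_2,e_3\}$ shows that the map $x\mapsto(x_{e_1},x_{e_2},x_{e_3})$ from
$K$ to $S^3$ is injective. Since $|K|\ge|S|^3$, it is bijective. Let $y,y',y''\in K$ be
the preimages of $e_1,e_2,e_3$, and define $L(v)=(y_v,y'_v,y''_v)$. Then $L(e_i)=e_i$,
and \eqref{eq:decode}, applied to $y$, $y'$, and $y''$, gives
$L(w)=\sum_{v\in X}c_vL(v)$.
\end{proof}

\begin{lemma}\label{lem:staudt}
If there is a span-preserving map $L:R^3\to S^3$, then $R\to S$.
\end{lemma}
\begin{proof}
Let $a,b,c$ range over $R$. Since $e_1\in\Span{(1,a,b),e_2,e_3}$, the first coordinate
of $L(1,a,b)$ is a unit. Since $e_2\in\Span{(0,1,c),e_3}$, the second coordinate of
$L(0,1,c)$ is a unit. Multiplying values of $L$ by units changes no spans, so we may
assume that all these coordinates are $1$. This leaves each $L(e_i)$ unchanged.

Because $(1,a,b)\in\Span{(1,a,0),e_3}$, the vectors $L(1,a,b)$ and $L(1,a,0)$, which
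both begin with $1$, have the same second coordinate. Likewise, because
$(1,a,b)\in\Span{(1,0,b),e_2}$, the vectors $L(1,a,b)$ and $L(1,0,b)$ have the same
third coordinate. Also $(0,1,c)\in\Span{e_2,e_3}$. Thus there are functions
$f,g,h:R\to S$ such that
$$L(1,a,b)=(1,f(a),g(b))\qquad\text{and}\qquad L(0,1,c)=(0,1,h(c)),$$
and $f(0)=g(0)=0$ since $L(e_1)=e_1$.

Now $(1,a,ac+b)\in\Span{(1,0,b),(0,1,c)}$, so $(1,f(a),g(ac+b))$ is a linear combination
of $(1,0,g(b))$ and $(0,1,h(c))$. The first two coordinates force the coefficients to be
$1$ and $f(a)$, and the third coordinate gives
\begin{equation}\label{eq:ternary}
g(ac+b)=f(a)h(c)+g(b).
\end{equation}
In particular, with $b=0$,
\begin{equation}\label{eq:product}
g(ac)=f(a)h(c).
\end{equation}
Therefore
\begin{align*}
g(a+b)&=f(a)h(1)+g(b)=g(a)+g(b) &&\From{\eqref{eq:ternary}, \eqref{eq:product}}\\
g(ac)\,g(1)&=f(a)h(c)f(1)h(1)=g(a)\,g(c) &&\From{\eqref{eq:product}}.
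\end{align*}
Finally, $g(1)$ is a unit because $e_3\in\Span{e_1,(1,0,1)}$. Hence
$a\mapsto g(1)^{-1}g(a)$ is a homomorphism.
\end{proof}

\begin{theorem}\label{thm:hom}
For any rings $R$ and $S$, the following are equivalent:
\begin{itemize}
\item[(a)] $R\preceq S$.
\item[(b)] $\Net_R$ is solvable over $S$.
\item[(c)] $R\to S$.
\end{itemize}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:solvable} gives (a)$\Rightarrow$(b), Lemmas~\ref{lem:kernel}
and~\ref{lem:staudt} give (b)$\Rightarrow$(c), and Lemma~\ref{lem:transfer} gives
(c)$\Rightarrow$(a).
\end{proof}

\section{Products of fields}\label{sec:fields}

The factors of a direct product of fields are its quotients by its maximal ideals, so
they are determined by the ring, up to order.

\subsection{Tight products}

\begin{definition}\label{def:tight}
A direct product of finite fields $T=F_1\times\cdots\times F_r$ is \textit{tight} if
the only solution of
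\begin{equation}\label{eq:tight}
|F_1|^{d_1}\cdots|F_r|^{d_r}=|T|
\end{equation}
in non-negative integers is $d_1=\cdots=d_r=1$.
\end{definition}

Note that any other solution of \eqref{eq:tight} has some $d_j=0$, since otherwise the
left side would exceed $|T|$.

The next lemma corresponds to \cite[Lemma 5.4]{CZ1}. The idea of passing to a product
of fields and then merging factors comes from that paper.

\begin{lemma}\label{lem:exists}
For every ring $R$, there is a tight product $T$ with $|T|=|R|$ and $R\to T$.
\end{lemma}
\begin{proof}
Take a longest chain of ideals $\{0\}=I_0\subsetneq\cdots\subsetneq I_\ell=R$. Each
$I_j/I_{j-1}$ is a simple $R$-module, so it is isomorphic to $R/M_j$ for some maximal
ideal $M_j$. Thus $\prod_jR/M_j$ is a product of fields of size $|R|$, and the quotient
maps give $R\to\prod_jR/M_j$.

Among the products of fields $T=F_1\times\cdots\times F_r$ with $|T|=|R|$ and $R\to T$,
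choose one with $r$ least. If $T$ were not tight, then \eqref{eq:tight} would have a
solution with some $d_j=0$. Dropping those factors and embedding each of the others in
its extension of degree $d_j$ would give
$$R\to T\to\prod_{j:\,d_j>0}\GF{|F_j|^{d_j}}.$$
The last ring has size $|R|$ and fewer than $r$ factors, a contradiction.
\end{proof}

The following lemma shows that the process can go no further, even if the target ring
is not a product of fields.

\begin{lemma}\label{lem:rigid}
If $T$ is a tight product, $|S|=|T|$, and $T\to S$, then $S\cong T$.
\end{lemma}
\begin{proof}
Let $\phi$ be a homomorphism from $T=F_1\times\cdots\times F_r$ to $S$, and let
$u_j\in T$ have $1$ in position $j$ and $0$ elsewhere. The $u_j$ are orthogonal
idempotents with sum $1$, so
$$S=\phi(u_1)S\oplus\cdots\oplus\phi(u_r)S.$$
Through $\phi$, the $j$th summand is a vector space over $F_j$, say of dimension
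$d_j\ge0$. Counting the elements of $S$ gives \eqref{eq:tight}, so every $d_j$ is $1$,
and no $\phi(u_j)$ is zero. Every non-zero ideal of $T$ contains some $u_j$, so $\phi$
is injective, and hence bijective.
\end{proof}

\subsection{Partition rings}

We recall the terminology of \cite[Section 4]{CZ1}. A \textit{partition} of $k$ is a
non-increasing list of positive integers, its \textit{parts}, with sum $k$. For
partitions $A$ and $B$ of $k$, write $B\mid A$ if each part of $A$ is a multiple of some
part of $B$. A partition $B$ of $k$ is \textit{maximal} if $B\mid A$ implies $A\mid B$,
for all partitions $A$ of $k$.

Let $m\ge2$ have prime factorization $p_1^{k_1}\cdots p_t^{k_t}$. If $A_i$ is a
partition of $k_i$ for each $i$, then
$$T(A_1,\dots,A_t)=\prod_{i=1}^t\ \prod_{a\in A_i}\GF{p_i^a}$$
is the \textit{partition ring} with partitions $A_1,\dots,A_t$, where repeated parts
give repeated factors. Grouping factors by characteristic shows that every product of
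fields of size $m$ has this form for exactly one list $A_1,\dots,A_t$.

The next lemma is the analogue for homomorphisms of \cite[Lemma 5.1]{CZ1}.

\begin{lemma}\label{lem:division}
For partition rings of size $m$, we have $T(B_1,\dots,B_t)\to T(A_1,\dots,A_t)$ if and
only if $B_i\mid A_i$ for all $i$.
\end{lemma}
\begin{proof}
A ring maps to a product if and only if it maps to each factor. A homomorphism from a
product of fields to a field is non-zero on exactly one of the idempotents $u_j$, so it
is a projection followed by an embedding of fields. Thus
$T(B_1,\dots,B_t)\to\GF{p_i^a}$ if and only if some part of $B_i$ divides $a$.
\end{proof}

\section{The maximal commutative rings}\label{sec:maximal}

The following theorem gives both descriptions of the maximal rings from \cite{CZ1},
together with a third one by tightness.

\begin{theorem}\label{thm:maximal}
For any ring $R$, the following are equivalent:
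\begin{itemize}
\item[(a)] $R$ is maximal.
\item[(b)] $R$ is a tight product of fields.
\item[(c)] Some network is solvable over $R$ and over no other ring of size $|R|$.
\item[(d)] $R$ is a partition ring whose partitions are all maximal.
\end{itemize}
Moreover, every ring is dominated by a maximal ring of the same size.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:hom}, the relations $\preceq$ and $\to$ may be used interchangeably.

(a)$\Rightarrow$(b). Lemma~\ref{lem:exists} gives a tight product $T$ of size $|R|$ with
$R\to T$. Maximality gives $T\to R$, so $R\cong T$ by Lemma~\ref{lem:rigid}.

(b)$\Rightarrow$(c). The network $\Net_R$ is solvable over $S$ if and only if $R\to S$.
For $|S|=|R|$, Lemma~\ref{lem:rigid} shows that this holds if and only if $S\cong R$.

(c)$\Rightarrow$(a). If $R\preceq S$ and $|S|=|R|$, then the network in (c) is solvable
over $S$, so $S\cong R$.

(a)$\Leftrightarrow$(d). Since (a) implies (b), we may assume that $R$ is a partition
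ring. By Lemma~\ref{lem:division}, condition (d) says that $R$ is maximal among the
partition rings of size $|R|$, which follows from (a). Conversely, suppose (d) holds,
$R\to S$, and $|S|=|R|$. By Lemma~\ref{lem:exists}, $S\to T$ for some partition ring $T$
of that size. Then $R\to T$, so $T\to R$ by (d), and hence $S\to R$.

The last assertion follows from Lemma~\ref{lem:exists} and (b)$\Rightarrow$(a).
\end{proof}

Comparing (b) with (d) yields a description of the maximal partitions.

\begin{corollary}\label{cor:partitions}
A partition $(a_1,\dots,a_r)$ of $k$ is maximal if and only if the only solution of
$d_1a_1+\cdots+d_ra_r=k$ in non-negative integers is $d_1=\cdots=d_r=1$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:maximal} to $\GF{2^{a_1}}\times\cdots\times\GF{2^{a_r}}$.
\end{proof}

We can now determine the sizes for which a single ring suffices. The two-part
partitions in the proof are those of \cite[Theorem 4.9]{CZ1}.

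\begin{theorem}\label{thm:unique}
Let $m\ge2$ have prime factorization $p_1^{k_1}\cdots p_t^{k_t}$. The ring
$P=\GF{p_1^{k_1}}\times\cdots\times\GF{p_t^{k_t}}$ is maximal, and the following are
equivalent:
\begin{itemize}
\item[(a)] $P$ is the only maximal ring of size $m$.
\item[(b)] Every network that is solvable over some ring of size $m$ is solvable
over $P$.
\item[(c)] $k_1,\dots,k_t\in\{1,2,3,4,6\}$.
\end{itemize}
\end{theorem}
\begin{proof}
A partition with one part is maximal by Corollary~\ref{cor:partitions}, so $P$ is maximal
by Theorem~\ref{thm:maximal}.

(a)$\Rightarrow$(b). Every ring of size $m$ is dominated by a maximal one, which must
be $P$.

(b)$\Rightarrow$(c). Suppose some $k=k_i$ is $5$ or is at least $7$, and let
$a=\lfloor(k-1)/2\rfloor$. Then $k/3<a<k/2$, so neither $a$ nor $k-a$ divides $k$. Hence
no solution of $d_1(k-a)+d_2a=k$ has $d_1=0$ or $d_2=0$, and the partition $(k-a,a)$ is
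maximal by Corollary~\ref{cor:partitions}. Replacing the factor $\GF{p_i^k}$ of $P$ by
$\GF{p_i^{k-a}}\times\GF{p_i^a}$ therefore gives a maximal ring $Q\not\cong P$ of size
$m$. By Theorem~\ref{thm:maximal}, some network is solvable over $Q$ but not over $P$.

(c)$\Rightarrow$(a). If $k\in\{1,2,3,4,6\}$, then every positive integer $a\le k/2$
divides $k$. A partition of $k$ with two or more parts has such a part $a$, and writing
$k=(k/a)\,a$ shows, by Corollary~\ref{cor:partitions}, that the partition is not maximal.
So $(k_i)$ is the only maximal partition of each $k_i$, and (a) follows from
Theorem~\ref{thm:maximal}.
\end{proof}

The case of one prime compares a field with the other rings of its size.

\begin{corollary}\label{cor:field}
Let $p$ be prime and $k\ge1$. There is a network that is solvable over some ring of size
$p^k$ but not over $\GF{p^k}$ if and only if $k\notin\{1,2,3,4,6\}$.
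\end{corollary}
\begin{proof}
This is the equivalence of (b) and (c) in Theorem~\ref{thm:unique}, with $t=1$.
\end{proof}

We close by checking two examples from \cite{CZ1} with the criterion above.

\begin{example}
The only non-negative integer solution of $3d_1+2d_2=5$ is $(1,1)$. So
$R=\GF{8}\times\GF{4}$ is maximal, and $\Net_R$ is solvable over $R$ but over no other
ring of size $32$. In the equation $7d_1+6d_2+4d_3=17$, parity forces $d_1=1$, and then
$d_2=d_3=1$. So $\GF{p^7}\times\GF{p^6}\times\GF{p^4}$ is maximal for every prime $p$.
\end{example}

\end{document}
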